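\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.2cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\title[Random waves on line segments]{A short proof of uniform equidistribution of random waves on line segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 35P20, 60G15}
\keywords{Random waves, filament structure, X-ray transform, phase space}

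\begin{document}

\begin{abstract}
We give an elementary proof of Tacy's theorem that a random plane wave is, with high probability, equidistributed on all unit line segments at once. The mass on a segment is a quadratic form in the coefficients. We dominate this form by a diagonal one whose entries count momenta in slabs. The argument uses no restriction estimates, isoperimetry or grids. It gives the optimal exponent in the tail bound, which corrects the value originally stated. It also gives the logarithmic enhancement at Planck scale in phase space.
\end{abstract}

\maketitle

This paper concerns the mass that a random plane wave places on line segments. Fix $n\ge2$ and $0\le\beta\le1$. For small $h>0$ let $\Lambda=\{\xi_1,\dots,\xi_N\}$ be an $h$-separated subset of the shell $\{\eta\in\R^n:\big||\eta|-1\big|\le h^\beta\}$, with $N\approx h^{\beta-n}$. The random wave is
\[
u(x)=\frac1{\sqrt N}\sum_{j=1}^N g_je^{\frac ih\ip{x}{\xi_j}},
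\]
where $g=(g_1,\dots,g_N)$ is a standard Gaussian vector in $\R^N$. Positive constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on the fixed parameters of the model. All estimates are for sufficiently small $h$.

Berry \cite{Berry} proposed such superpositions as a model for chaotic eigenfunctions. Plots of them show nearly straight filaments, first noted by O'Connor, Gehlen and Heller \cite{OGH} and recently studied through scaling limits by Gass, Peccati and Stecconi \cite{GPS}. Do the filaments carry excess $L^2$ mass? Tacy \cite{Tacy} showed that they do not. To state her theorem, label unit segments by midpoint $x$ and direction $\xi\in\Sph^{n-1}$, and put
\[
F(x,\xi)=\Big(\int_{-1/2}^{1/2}|u(x+t\xi)|^2\,dt\Big)^{1/2}.
\]
Let $S(m)$ be the event that $|F-1|\ge m$ on some unit segment in $B_1(0)$. Then \cite[Theorem 0.1]{Tacy} says that $\E F=1+o(1)$, and that for an explicit $\kappa>0$ one has $\Pr(S(m))\le\exp(-N^{2\kappa}m^2)$ whenever $m=m(h)\to0$ and $m\ge N^{-\kappa+\epsilon}$.

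We give a short proof and find the best $\kappa$. Set
\begin{equation}\label{eq:params}
\begin{aligned}
\lambda&=h^{1-\beta/2},\quad& v&=h\big(1+\beta\log(1/h)\big),\quad&\kappa_*&=\tfrac14&&\text{if }n=2,\\
\lambda&=h,& v&=h,&\kappa_*&=\tfrac1{2(n-\beta)}\quad&&\text{if }n\ge3.
\end{aligned}
\end{equation}
In every case $v\lesssim\lambda\approx N^{-2\kappa_*}$.

\begin{thm}\label{thm:main}
Uniformly in $(x,\xi)$ we have $\E F(x,\xi)=1+O(v)$. For every $m>0$,
\begin{equation}\label{eq:main}
\Pr(S(m))\le h^{-C}\exp\Big(-c\min\Big(\frac{m^2}{v},\frac m\lambda\Big)\Big).
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item If $0<\kappa\le\kappa_*$, $\epsilon>0$, $m=m(h)\to0$ and $m\ge N^{-\kappa+\epsilon}$, then
\begin{equation}\label{eq:tacy}
\Pr(S(m))\le\exp(-cN^{2\kappa}m^2).
\end{equation}
One may take $c=1$ if $\kappa<\kappa_*$, and also if $\kappa=\kappa_*$, $n=2$ and $\beta>0$.
\item For every $\Lambda$ as above and every $m\le1$ we have $\Pr(S(m))\ge\exp(-CN^{2\kappa_*})$. Hence for any $\kappa>\kappa_*$ and $c>0$, the bound \eqref{eq:tacy} fails at $m=1/\log(1/h)$.
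\end{enumerate}
\end{thm}

\begin{rmk}
The values stated in \cite[(2.7)]{Tacy} are $\kappa(2)=\frac12-\frac\beta4$ and $\kappa(n)=\frac12$ for $n\ge3$. For $n=2$, $\beta=1$ this equals $\kappa_*$, and we recover the statement exactly. In all other cases $\kappa(n)>\kappa_*$, so by (ii) the statement with that value is false. The discrepancy is a change of base: $N^{\kappa_*}\approx h^{-\kappa(n)}$, so the stated values are the correct powers of $1/h$ rather than of $N$. Part (i) proves this corrected statement in all cases. As in \cite[(0.1)]{Tacy}, we allow a constant in the exponent at $\kappa=\kappa_*$, and we use it only when $n\ge3$ or $\beta=0$. In addition, \eqref{eq:main} gives uniform equidistribution down to $m=h^{1/2-\epsilon}$ for all $n$ and $\beta$.
\end{rmk}

The only earlier proof we know is that of \cite{Tacy}. It obtains a Lipschitz constant for $F$ from the restriction theorem for quasimodes \cite{Tacy10}, applies Gaussian isoperimetry, compares means with medians, and takes a union bound over a grid. Here a single matrix inequality, \eqref{eq:diag}, bounds both the largest eigenvalue and the variance of the quadratic form $F^2$. All the geometry is then in the volume of a slice of the shell. Apart from calculus and linear algebra we quote only Morrey's inequality. The proof of \eqref{eq:main} and (i) consists of Sections \ref{sec:conc} and \ref{sec:xray} and Lemma \ref{lem:slab}.

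The same argument applies to the phase-space theorem of \cite{Tacy}. Fix $0\le\alpha\le\beta/2$ and $\mu_0>0$. For $\mu\ge\mu_0$ let $G(x,\xi)=\|P^{\alpha,\mu}_{(x,\xi)}u\|_{L^2}$, where $(x,\xi)$ ranges over
\[
Z=\overline{B_1(0)}\times\Sph^{n-1}.
\]
The localiser $P^{\alpha,\mu}_{(x,\xi)}$, recalled in Section \ref{sec:phase}, selects directions within about $h^\alpha$ of $\xi$ and positions in a tube about $x$. Planck scale is $\mu\approx1$. Write $\hat\xi_j=\xi_j/|\xi_j|$, choosing any direction if $\xi_j=0$. In \cite{Tacy} the number of momenta in a region is assumed to scale with its volume. For the next theorem we need one instance of this, namely
\begin{equation}\label{eq:cone}
\#\{j:|\hat\xi_j-\xi|\le h^\alpha\}\gtrsim h^{\alpha(n-1)}N\qquad\text{for all }\xi\in\Sph^{n-1}.
\end{equation}

\begin{thm}\label{thm:phase}
Assume \eqref{eq:cone} and put
\[
\lambda_\mu=(\mu^{-1}+h^{1-\alpha})^{n-1}\min\big(1,\ \mu^{-2}h^{2\alpha-\beta}+h^{1-\beta}\big).
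\]
Uniformly in $\mu\ge\mu_0$ we have $\E G(x,\xi)=1+O(\lambda_\mu)$ and, for every $m>0$,
\begin{equation}\label{eq:Gtail}
\Pr\Big(\sup_Z|G-1|\ge m\Big)\le h^{-C}\exp(-cm^2/\lambda_\mu).
\end{equation}
If $\mu$ is also bounded above, then
\begin{equation}\label{eq:log}
\E\sup_ZG\approx\sqrt{\log(1/h)}.
\end{equation}
\end{thm}

\begin{rmk}
Estimate \eqref{eq:log} is the first half of \cite[Theorem 0.2]{Tacy}. For the second half take $\mu\ge h^{-\epsilon}$ with $0<\epsilon\le1-\alpha$; for larger $\epsilon$ the tube is wider than the unit ball. Then $\lambda_\mu\lesssim h^{\epsilon(n-1)}$, which gives the mean $1+O(h^{\epsilon/2})$ stated there. The tail bound stated there requires $m\ge h^{\epsilon-\delta}$ and has exponent comparable to $h^{-\epsilon(n+1)/2}m^2$. It follows from \eqref{eq:Gtail} if $n\ge4$, and up to a constant in the exponent if $n=3$. For $n=2$ it can fail: if $\alpha=0$, $\beta=1$ and $\mu=h^{-\epsilon}$ with $\epsilon\le\frac12$, Lemma \ref{lem:lower} gives $\Pr(\sup G\ge2)\ge\exp(-Ch^{-\epsilon})$. Note also that \eqref{eq:Gtail} gives uniform equidistribution as soon as $\mu^{n-1}/\log(1/h)\to\infty$, which reaches into the intermediate range left open in \cite{Tacy}.
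\end{rmk}

The individual tools are classical. Majorising by the Fej\'er kernel is the idea of Gallagher's lemma \cite[Lemma 1]{Gallagher}. Tail bounds of the shape \eqref{eq:main} for a single quadratic form go back to Hanson and Wright \cite{HW}. De Courcy-Ireland \cite{dCI} used the moment generating function to prove equidistribution on small balls, and Maffucci \cite{Maffucci} used counts of frequencies in slabs to study nodal intersections with a segment. Sobolev embedding is used to control suprema of random waves by Burq and Lebeau \cite{BL} and in \cite[Section 3]{Tacy}. Our lower bound in \eqref{eq:log} follows the second moment argument of Salem and Zygmund \cite{SZ}.

\section{Concentration of mean squares}\label{sec:conc}

Both $F^2$ and $G^2$ are mean squares of random exponential sums, so we treat these first. Let $\omega_1,\dots,\omega_N\in\R^d$ and write $j\sim k$ if $|\omega_j-\omega_k|_\infty\le1$. The Fej\'er kernel
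\[
\Phi(t)=\prod_{l=1}^d\Big(\frac{\sin(t_l/2)}{t_l/2}\Big)^2\quad\text{satisfies}\quad
\int_{\R^d}\Phi(t)e^{i\ip t\zeta}\,dt=(2\pi)^d\prod_{l=1}^d(1-|\zeta_l|)_+,
\]
and $\Phi\ge2^{-d}$ on $[-2,2]^d$. Inserting $2^d\Phi$ and expanding the square gives, for any $z_j\in\mathbb C$,
\begin{equation}\label{eq:fejer}
\int_{[-2,2]^d}\Big|\sum_jz_je^{i\ip t{\omega_j}}\Big|^2dt\le(4\pi)^d\sum_{j\sim k}|z_j||z_k|.
\end{equation}

Fix a bounded probability density $w$ supported in $[-2,2]^d$. Given $a_j\in\mathbb C$ with $\sum|a_j|^2=1$, define
\begin{equation}\label{eq:Q}
Q(y)=\int\Big|\sum_ja_jy_je^{i\ip t{\omega_j}}\Big|^2w(t)\,dt\quad(y\in\R^N),
\qquad p_j=\sum_{k:\,k\sim j}|a_k|^2.
\end{equation}
In this section $\lambda$ and $v$ denote any numbers such that
\begin{equation}\label{eq:lv}
\max_jp_j\lesssim\lambda,\qquad\sum_j|a_j|^2p_j\lesssim v.
\end{equation}

\begin{lemma}\label{lem:mgf}
We have $\E Q(g)=1$, $\E\sqrt{Q(g)}=1+O(v)$ and
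\[
\E e^{s(Q(g)-1)}\le e^{Cs^2v}\qquad\text{for }|s|\le c/\lambda.
\]
\end{lemma}

\begin{proof}
Write $Q(y)=y^TAy$ with $A$ real and symmetric, so that $A_{jj}=|a_j|^2$. Apply \eqref{eq:fejer} with $z_j=a_jy_j$ and use $2|z_j||z_k|\le|a_k|^2y_j^2+|a_j|^2y_k^2$. This gives $Q(y)\le C\sum p_jy_j^2$, that is,
\begin{equation}\label{eq:diag}
0\le A\le CD,\qquad D=\operatorname{diag}(p_1,\dots,p_N).
\end{equation}
A product of two positive semidefinite matrices has nonnegative trace. So the eigenvalues $\theta_l$ of $A$ satisfy
\[
0\le\theta_l\lesssim\lambda,\qquad\sum\theta_l=1,\qquad\sum\theta_l^2=\Tr A^2\le C\Tr(AD)\lesssim v.
\]
By rotation invariance $Q=Q(g)$ has the law of $\sum\theta_lg_l^2$. Hence $\E Q=1$, and
\[
0\le1-\E\sqrt Q=\tfrac12\E(\sqrt Q-1)^2\le\tfrac12\E(Q-1)^2=\sum\theta_l^2\lesssim v.
\]
Finally $-r-\frac12\log(1-2r)\le2r^2$ for $|r|\le\frac14$. So for $|s|\le c/\lambda$,
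\[
\E e^{s(Q-1)}=\prod_le^{-s\theta_l}(1-2s\theta_l)^{-1/2}\le\exp\Big(2s^2\sum\theta_l^2\Big)\le e^{Cs^2v}.\qedhere
\]
\end{proof}

Taking a supremum over $Z$ costs only a power of $h$.

\begin{prop}\label{prop:unif}
Let $Q_z$, $z\in Z$, be forms of type \eqref{eq:Q} with the same $w$, satisfying \eqref{eq:lv} uniformly in $z$. Suppose that $Q_z(y)$ is $C^1$ in $z$, with $|\nabla_zQ_z(y)|\le h^{-C}|y|^2$. Then for every $\tau>0$,
\[
\Pr\Big(\sup_Z|Q_z(g)-1|\ge\tau\Big)\le h^{-C}\exp\Big(-c\min\Big(\frac{\tau^2}v,\frac\tau\lambda\Big)\Big).
\]
\end{prop}

\begin{proof}
Since $Z$ is a compact manifold with boundary of dimension less than $2n$, Morrey's inequality (see \cite[Section 5.6.2]{Evans}, applied in finitely many charts) gives
\[
\sup_Z|f|^{2n}\le C\int_Z\big(|f|^{2n}+|\nabla f|^{2n}\big)\qquad\text{for }f\in C^1(Z).
\]
Taking $f=\exp\big(s(Q_z(g)-1)/(2n)\big)$ we get
\[
\sup_Ze^{s(Q_z(g)-1)}\le C\big(1+|s|h^{-C}|g|^2\big)^{2n}\int_Ze^{s(Q_z(g)-1)}\,dz.
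\]
Let $|s|\le c_1/\lambda$ with $c_1$ small. Since $\lambda\gtrsim\max|a_j|^2\ge1/N$ and $\E|g|^{8n}\lesssim N^{4n}$, the factor before the integral has second moment at most a power of $1/h$. By Cauchy--Schwarz and Lemma \ref{lem:mgf} at $2s$,
\[
\E\sup_Ze^{s(Q_z(g)-1)}\le h^{-C}e^{C_1s^2v}.
\]
Use this at $\pm s$, where $s=\min\big(\tau/(2C_1v),\,c_1/\lambda\big)$. Markov's inequality bounds the required probability by $2h^{-C}e^{-s\tau/2}$.
\end{proof}

\section{The X-ray transform}\label{sec:xray}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $F(x,\xi)^2=Q(g)$, where $d=1$, $w$ is the indicator of $[-\frac12,\frac12]$, and
\[
a_j=N^{-1/2}e^{\frac ih\ip x{\xi_j}},\qquad\omega_j=\ip\xi{\xi_j}/h.
\]
Thus $p_j$ is the proportion of momenta in a slab:
\begin{equation}\label{eq:pj}
p_j=N^{-1}\#\{k:|\ip\xi{\xi_k-\xi_j}|\le h\}.
\end{equation}
The volume count in Lemma \ref{lem:slab} shows that \eqref{eq:lv} holds with the values \eqref{eq:params}. So $\E F=1+O(v)$ by Lemma \ref{lem:mgf}.

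By Cauchy--Schwarz, $|u|\le|g|$ and $|\nabla u|\le2|g|/h$ everywhere. Hence $|\nabla_{x,\xi}F^2|\lesssim|g|^2/h$, and Proposition \ref{prop:unif} applies. Since $|F-1|\le|F^2-1|$, it gives \eqref{eq:main}.

For (i) put $T=N^{2\kappa}m^2$. Then $T\ge N^{2\epsilon}$, so $h^{-C}=e^{o(T)}$. Also
\[
\frac1T\min\Big(\frac{m^2}v,\frac m\lambda\Big)\approx N^{2(\kappa_*-\kappa)}\min\Big(\frac\lambda v,\frac1m\Big).
\]
The right side is bounded below, which gives \eqref{eq:tacy}. It tends to infinity if $\kappa<\kappa_*$, or if $n=2$ and $\beta>0$, and then we may take $c=1$.

Part (ii) is the first assertion of Lemma \ref{lem:lower}.
\end{proof}

\section{Concentration in phase space}\label{sec:phase}

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\sigma=\mu h^{-\alpha}$. Use orthonormal coordinates $y=(y_1,y')$ in which $\xi=e_1$. The operator $P^{\alpha,\mu}_{(x,\xi)}$ of \cite{Tacy} is the left semiclassical quantisation of
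\[
b(y,\eta)=B\,\chi\Big(\frac{|y_1-x_1|}{h\sigma^2}\Big)\chi\Big(\frac{|y'-x'|}{h\sigma}\Big)
\chi\Big(\frac{|\eta|}4\Big)\chi\big(h^{-\alpha}|\hat\eta-\xi|\big),
\]
where $B=B(\xi,\mu,h)$ is chosen so that $\E G^2=1$.

This operator multiplies the plane wave with momentum $\xi_j$ by $b(y,\xi_j)$. Put $q_j=\chi(h^{-\alpha}|\hat\xi_j-\xi|)$ and $|q|^2=\sum q_j^2$. The substitution $y=x+(h\sigma^2t_1,h\sigma t')$ shows that $G(x,\xi)^2=Q(g)$, where $d=n$, $w$ is a constant multiple of $\chi^2(|t_1|)\chi^2(|t'|)$, and
\begin{equation}\label{eq:Gdata}
a_j=\frac{q_j}{|q|}e^{\frac ih\ip x{\xi_j}},\qquad\omega_j=(\sigma^2\xi_{j,1},\,\sigma\xi_j').
\end{equation}
By \eqref{eq:cone}, and because $\alpha\le\frac12$ and $\beta\le1$,
\begin{equation}\label{eq:q}
|q|^2\gtrsim h^{\alpha(n-1)}N\gtrsim h^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
\emph{Upper bounds.} The momenta $\xi_k$ with $k\sim j$ lie in a box with half-sides $\sigma^{-2},\sigma^{-1},\dots,\sigma^{-1}$. By Lemma \ref{lem:box} and \eqref{eq:q}, $p_j\lesssim\lambda_\mu$. So \eqref{eq:lv} holds with both parameters equal to $\lambda_\mu$, and Lemma \ref{lem:mgf} gives the mean.

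To check the gradient hypothesis, note that the matrix of $G^2$ has entries
\[
\frac{q_jq_k}{|q|^2}\cos\Big(\frac{\ip x{\xi_j-\xi_k}}h\Big)\,\widehat w(\omega_j-\omega_k),
\qquad\widehat w(\zeta)=\int w(t)e^{i\ip t\zeta}dt.
\]
All three factors are at most $1$ in modulus, and the first two have gradients bounded by a power of $1/h$. The third is constant if $j=k$. If $j\ne k$ then $|\omega_j-\omega_k|\gtrsim\sigma h$. In a frame depending smoothly on $\xi$ locally, $\nabla_\xi(\omega_j-\omega_k)=O(\sigma^2)$. Since $|\nabla\widehat w(\zeta)|\lesssim|\zeta|^{-2}$, the third factor has gradient $O(h^{-2})$. So Proposition \ref{prop:unif} applies.

If $|G-1|\ge m$ then $|G^2-1|\ge\tau:=\max(m,m^2)$, and $\min(\tau^2,\tau)=m^2$. This proves \eqref{eq:Gtail}. Since $\lambda_\mu\lesssim1$, it follows that
\[
\E\sup_ZG\le1+\int_0^\infty\min(1,h^{-C}e^{-cm^2})\,dm\lesssim\sqrt{\log(1/h)}.
\]

\emph{Lower bound.} Let $\mu\approx1$ and fix $\xi=e_1$. If $q_j\ne0$ then $\xi_j'=O(h^\alpha)$ and, since $2\alpha\le\beta$, $\xi_{j,1}=1+O(h^{2\alpha})$. Thus $|\omega_j-\sigma^2e_1|\lesssim1$. On a small fixed ball $|t|\le r$, the density $w$ is therefore a positive constant and $\cos\ip t{\omega_j-\sigma^2e_1}\ge\frac12$ for these $j$. Average $e^{-i\sigma^2t_1}\sum a_jg_je^{i\ip t{\omega_j}}$ over this ball. Each $a_jg_j$ is multiplied by a number in $[\frac12,1]$ independent of $x$. Cauchy--Schwarz and \eqref{eq:q} now give
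\begin{equation}\label{eq:linear}
G(x,e_1)\gtrsim\Big|\sum_jb_jg_je^{\frac ih\ip x{\xi_j}}\Big|,\qquad b_j\ge0,\quad\sum b_j^2=1,\quad\max b_j^2\lesssim h^{1/2}.
\end{equation}

Let $\tilde g$ be an independent copy of $g$ and set
\[
Y(x)=\sum_jb_j\Big(g_j\cos\frac{\ip x{\xi_j}}h+\tilde g_j\sin\frac{\ip x{\xi_j}}h\Big),
\qquad K(x)=\sum_jb_j^2\cos\frac{\ip x{\xi_j}}h.
\]
Then $Y$ is Gaussian with unit variance and covariance $K(x-y)$, and \eqref{eq:linear} gives $\E\sup_{B_1(0)}|Y|\lesssim\E\sup_ZG$. Apply \eqref{eq:fejer} to the $1$-separated frequencies $\xi_j/h$, each of which has $O(1)$ neighbours. We obtain $\int_{[-2,2]^n}K^2\lesssim h^{1/2}$.

Take $s=(\frac18\log(1/h))^{1/2}$ and let $I$ be the average of $e^{sY(x)-s^2/2}$ over $B_1(0)$, so that $\E I=1$. As $|K|\le1$, convexity gives $e^{s^2K}-1\le|K|e^{s^2}$. Therefore
\[
\Var I=\avg_{x,y\in B_1(0)}\big(e^{s^2K(x-y)}-1\big)\lesssim e^{s^2}h^{1/4}=h^{1/8}.
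\]
By Chebyshev's inequality $I\ge\frac12$ with probability $1-O(h^{1/8})$. On that event $\sup_{B_1(0)}Y\ge s/2-(\log2)/s\ge s/4$. This completes the proof of \eqref{eq:log}.
\end{proof}

\section{Counting lemmata}\label{sec:count}

It remains to count momenta. The open balls of radius $h/2$ about the $\xi_j$ are disjoint and lie in $\Sigma=\{\eta:\big||\eta|-1\big|\le2h^\beta\}$. So if $E^h$ denotes the $h$-neighbourhood of a set $E$,
\begin{equation}\label{eq:pack}
N^{-1}\#(\Lambda\cap E)\lesssim h^{-\beta}\Vol(\Sigma\cap E^h).
\end{equation}

\begin{lemma}\label{lem:slab}
The numbers \eqref{eq:pj} satisfy $\max p_j\lesssim\lambda$ and $N^{-1}\sum p_j\lesssim v$, uniformly in $\xi$, with $\lambda,v$ as in \eqref{eq:params}.
\end{lemma}

\begin{proof}
Take $\xi=e_1$. For $|r|\le2$ let $\nu(r)$ be the proportion of momenta with $|\xi_{k,1}-r|\le2h$. On $\Sigma$ we have $\big||\eta|^2-1\big|\le8h^\beta$. So the slice of $\Sigma$ at height $\eta_1$ has $(n-1)$-dimensional volume at most a constant times
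\[
(\rho+8h^\beta)_+^{(n-1)/2}-(\rho-8h^\beta)_+^{(n-1)/2},\qquad\rho=1-\eta_1^2.
\]
For $n\ge3$ this is $O(h^\beta)$. Then \eqref{eq:pack} gives $\nu(r)\lesssim h$, which proves both claims.

For $n=2$ it is $O\big(h^\beta(|\rho|+h^\beta)^{-1/2}\big)$. Since $h\le h^\beta$, \eqref{eq:pack} gives
\[
\nu(r)\lesssim h\big(|1-r^2|+h^\beta\big)^{-1/2}\le\lambda.
\]
Round each $\xi_{j,1}$ towards zero to a point $r\in h\mathbb Z\cap[-2,2]$. Then $p_j\le\nu(r)$, and at most $N\nu(r)$ indices are rounded to $r$. Using $|1-r^2|\ge\big|1-|r|\big|$ we get
\[
\frac1N\sum_jp_j\le\sum_r\nu(r)^2\lesssim\sum_{0\le l\le1/h}\frac{h^2}{lh+h^\beta}\le h^{2-\beta}+h\log(1+h^{-\beta})\lesssim v.\qedhere
\]
\end{proof}

The next count is needed only in phase space.

\begin{lemma}\label{lem:box}
A ball of radius $r\ge h$ contains $O(r^{n-1}N)$ momenta. A box with half-sides $\sigma^{-2},\sigma^{-1},\dots,\sigma^{-1}$ contains $O(\lambda_\mu h^{\alpha(n-1)}N)$ momenta.
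\end{lemma}

\begin{proof}
A ball of radius $2r$ meets any sphere in area $O(r^{n-1})$, so it meets $\Sigma$ in volume $O(r^{n-1}h^\beta)$. With \eqref{eq:pack} this gives the first claim.

Put $r_1=\sigma^{-2}+h$ and $r_2=\sigma^{-1}+h$. Since $\sigma\ge\mu_0$, the box lies in a ball of radius $O(r_2)$. Its $h$-neighbourhood has volume $O(r_1r_2^{n-1})$. So the proportion of momenta in it is at most a constant times $r_2^{n-1}\min(1,r_1h^{-\beta})=\lambda_\mu h^{\alpha(n-1)}$.
\end{proof}

The last lemma shows that $\lambda$ and $\lambda_\mu$ cannot be reduced. None of the upper bounds depends on it.

\begin{lemma}\label{lem:lower}
There is a direction $\xi$ with $\Pr(F(0,\xi)\ge2)\ge e^{-C/\lambda}$. If \eqref{eq:cone} holds and $1\le\mu\le h^{\alpha-1/2}$, there is a direction $\xi$ with $\Pr(G(0,\xi)\ge2)\ge e^{-C/\lambda_\mu}$.
\end{lemma}

\begin{proof}
At $x=0$ both forms have $a_j\ge0$. Suppose that the $\omega_j$, $j\in J$, lie in a cube of side $1/d$ with centre $\omega$, and let $p=\sum_Ja_j^2>0$. Then $\cos\ip t{\omega_j-\omega}\ge\frac12$ for $j\in J$ and $t\in[-2,2]^d$. The vector $y$ equal to $a_j$ on $J$ and zero elsewhere has $|y|^2=p$ and $Q(y)\ge p^2/4$. So $A$ has an eigenvalue of at least $p/4$, and
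\[
\Pr(Q(g)\ge4)\ge\Pr(g_1^2\ge16/p)\ge e^{-C/p}.
\]

We find $J$ by pigeonholing. For $0<\delta\le1$ cover $\Sph^{n-1}$ by $O(\delta^{1-n})$ caps of radius $\delta$. One cap, with centre $\xi=e_1$ say, contains the directions of at least $c\delta^{n-1}N$ momenta. These satisfy
\[
\xi_{j,1}=1+O(h^\beta+\delta^2),\qquad\xi_j'=O(\delta).
\]

For $F$, the corresponding $\omega_j$ lie in $O((h^\beta+\delta^2)/h)$ unit intervals. One of these has $p\gtrsim\delta^{n-1}h/(h^\beta+\delta^2)$. Taking $\delta=h^{\beta/2}$ if $n=2$, and $\delta=1$ otherwise, gives $p\gtrsim\lambda$.

For $G$ take $\delta=1/\sigma\le h^\alpha$. The chosen momenta have $q_j=1$, and by \eqref{eq:Gdata} their $\omega_j$ lie in $O(1+\sigma^2h^\beta)$ cubes of side $1/n$. Every momentum with $q_j\ne0$ is within $3h^\alpha$ of $\xi$, so $|q|^2\lesssim h^{\alpha(n-1)}N$ by Lemma \ref{lem:box}. Hence one cube has $p\gtrsim\mu^{1-n}/(1+\sigma^2h^\beta)$. This is comparable to $\lambda_\mu$ because $1\le\sigma\le h^{-1/2}$.
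\end{proof}

\begin{thebibliography}{99}

\bibitem{Berry} M.~V. Berry. Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A}, 10:2083--2091, 1977.

\bibitem{BL} N.~Burq and G.~Lebeau. Injections de Sobolev probabilistes et applications. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 46:917--962, 2013.

\bibitem{dCI} M.~de Courcy-Ireland. Shrinking scale equidistribution for monochromatic random waves on compact manifolds. arXiv:1902.05271.

\bibitem{Evans} L.~C. Evans. \emph{Partial Differential Equations}. American Mathematical Society, second edition, 2010.

\bibitem{Gallagher} P.~X. Gallagher. A large sieve density estimate near $\sigma=1$. \emph{Invent. Math.}, 11:329--339, 1970.

\bibitem{GPS} L.~Gass, G.~Peccati and M.~Stecconi. Scars in random waves and the FGF$(\frac12)$ universality class. arXiv:2606.07842.

\bibitem{HW} D.~L. Hanson and F.~T. Wright. A bound on tail probabilities for quadratic forms in independent random variables. \emph{Ann. Math. Statist.}, 42:1079--1083, 1971.

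\bibitem{Maffucci} R.~W. Maffucci. Nodal intersections for random waves against a segment on the 3-dimensional torus. arXiv:1611.00571.

\bibitem{OGH} P.~O'Connor, J.~Gehlen and E.~J. Heller. Properties of random superpositions of plane waves. \emph{Phys. Rev. Lett.}, 58:1296--1299, 1987.

\bibitem{SZ} R.~Salem and A.~Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.}, 91:245--301, 1954.

\bibitem{Tacy10} M.~Tacy. Semiclassical $L^p$ estimates of quasimodes on submanifolds. \emph{Comm. Partial Differential Equations}, 35:1538--1562, 2010.

\bibitem{Tacy} M.~Tacy. Filament structure of random waves. arXiv:2105.11086. Statements and numbering are quoted from the arXiv text.

\end{thebibliography}

\end{document}
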